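\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Su}{\mathfrak{S}}
\newcommand{\Sl}{\Su_{\mathrm{left}}}
\newcommand{\Sr}{\Su_{\mathrm{right}}}
\newcommand{\wt}{\widetilde}

\title{Resilient leaves, pseudo-Anosov flows and universal circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ be a taut foliation of a closed atoroidal 3-manifold, almost transverse to a pseudo-Anosov flow $\phi$ without perfect fits. We show that if $\FF$ has no resilient leaf, then every minimal universal circle of $\FF$, in particular the one from leftmost sections, is isomorphic to the ideal boundary of the flow space of $\phi$. This extends theorems of Huang in depth one and of Landry--Taylor in finite depth. We then show that the statement fails for general non-$\R$-covered foliations, by constructing one that is transverse both to a singular pseudo-Anosov flow without perfect fits and to an Anosov flow. This disproves a conjecture of Landry--Minsky--Taylor.
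\end{abstract}

\maketitle

\section{Introduction}

Taut foliations and pseudo-Anosov flows both make the fundamental group of a closed atoroidal 3-manifold $M$ act on a circle. For a taut foliation $\FF$, Thurston and Calegari--Dunfield \cite{CD} assemble the circles at infinity of the leaves into a \textbf{universal circle}. Their construction has two versions, $\Sl$ and $\Sr$, built from leftmost and rightmost sections. For a pseudo-Anosov flow $\phi$, Fenley \cite{Fen12} compactifies the \textbf{flow space} $\OO$ by a circle $\partial\OO$. This paper is about when these circles agree.

Huang \cite{Hua} proved that $\Sl$ and $\Sr$ are isomorphic to $\partial\OO$ if $\FF$ has depth one and $\phi$ is transverse to $\FF$ and has no perfect fits. Landry--Minsky--Taylor \cite{LMT} showed that $\partial\OO$, with natural structure maps $I_\lambda$, is a universal circle for every foliation almost transverse to $\phi$. They conjectured \cite[Conjecture 1.4]{LMT} that if $\FF$ is not $\R$-covered and $\phi$ has no perfect fits, then $\phi$ is the only pseudo-Anosov flow almost transverse to $\FF$. (The $\R$-covered case is excluded because the weak foliations of skew Anosov flows have two transverse flows.) Landry--Taylor \cite{LT} recently proved this for finite depth foliations, and showed that $\partial\OO$ is then the only minimal universal circle.

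Our first result needs no assumption on depth. A leaf is \textbf{resilient} if it is captured by a contraction in its own holonomy (Definition \ref{def:resilient}). Such a leaf has holonomy and is not proper. Thus foliations without resilient leaves include all foliations by proper leaves, of finite or infinite depth, and all foliations in which only the compact leaves have holonomy. Among $C^2$ foliations they are exactly those of zero geometric entropy \cite{GLW}.

\begin{thm}\label{thm:main}
Let $M$ be a closed oriented atoroidal 3-manifold with a pseudo-Anosov flow $\phi$ without perfect fits, and let $\FF$ be a taut foliation almost transverse to $\phi$ with no resilient leaf. Then for every universal circle $\{\Su,U_\lambda\}$ of $\FF$ there is a unique $\pi_1(M)$-equivariant monotone map $T:\Su\to\partial\OO$ with $I_\lambda\circ T=U_\lambda$ for all $\lambda$. If $\Su$ is minimal, $T$ is a homeomorphism. In particular $\Sl$, $\Sr$ and $\partial\OO$ are isomorphic.
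\end{thm}

\begin{cor}\label{cor:unique}
In the setting of Theorem \ref{thm:main}, every pseudo-Anosov flow $\psi$ almost transverse to $\FF$ is orbit equivalent to $\phi$.
\end{cor}

\begin{proof}
We use the facts recalled in Section \ref{subsec:flows}. Theorem \ref{thm:main} gives an equivariant monotone map $T:\partial\OO_\psi\to\partial\OO$. The action on $\partial\OO$ has no finite orbit, so neither does the action on $\partial\OO_\psi$, and hence all orbits of the latter are dense. The union of the interiors of the fibers of $T$ is a proper invariant open set, so it is empty. Thus $T$ is a conjugacy, and \cite[Theorem 1.5]{BFM} applies.
\end{proof}

One would like to remove the hypothesis on resilient leaves for all non-$\R$-covered foliations. Our second result shows that this is impossible.

\begin{thm}\label{thm:example}
There is a closed oriented hyperbolic 3-manifold $M$ with a taut foliation $\FF$ such that
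\begin{itemize}
\item[(1)] $\FF$ is transverse to a pseudo-Anosov flow $\phi$ without perfect fits, which has one singular orbit, with six prongs;
\item[(2)] $\FF$ is not $\R$-covered;
\item[(3)] $\FF$ is transverse to an Anosov flow $\psi$;
\item[(4)] for every sufficiently small choice of the marker width in its construction, $\Sl$ is not isomorphic to the ideal boundary of the flow space of $\phi$.
\end{itemize}
In particular, Conjecture 1.4 of \cite{LMT} is false.
\end{thm}

Buckminster--Taylor \cite{BT} showed that the weak foliations of non-$\R$-covered Anosov flows have several minimal universal circles. The transverse flows they consider have perfect fits, so their results are consistent with the conjecture. We do not decide whether a foliation can be transverse to two inequivalent flows that are \emph{both} without perfect fits.

The proofs in \cite{Hua,LT} work through the finitely many levels of the foliation. We use compactness instead. If a section of a universal circle is not locally a section of $\partial\OO$, then holonomy expands arbitrarily short transversals to a definite size near a Cantor set of leaves, and this produces a resilient leaf. The example is obtained from the unit tangent bundle of a genus three surface by Dehn twisting along two annuli contained in leaves. The same twists turn the circle fibration into $\phi$ and an algebraic Anosov flow into $\psi$.

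Section \ref{sec:prelim} recalls the background. In Section \ref{sec:sections} we study the sections that come from $\partial\OO$, and in Section \ref{sec:resilient} we prove Theorem \ref{thm:main}. Section \ref{sec:markers} shows that a failure of its conclusion is always detected by $\Sl$ or $\Sr$. Theorem \ref{thm:example} is proved in Section \ref{sec:example}, where parts (1)--(3) are independent of Sections \ref{sec:sections}--\ref{sec:markers}.

\section{Preliminaries}\label{sec:prelim}

\begin{conv}
Manifolds are connected and oriented, and foliations are cooriented. As in \cite{BT}, we work with topological flows. A flow is transverse to a foliation if there are local charts in which the leaves are horizontal and the orbits run vertically upwards. It is \textbf{almost transverse} if some dynamic blowup of it is transverse. Anosov flows count as pseudo-Anosov.
\end{conv}

\subsection{The leaf space}

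Let $\FF$ be a taut foliation of a closed atoroidal manifold $M$, with a metric making the leaves hyperbolic \cite{Can}. Let $\Lambda$ be the leaf space of its lift $\wt\FF$ to the universal cover $\wt M$. It is an oriented, simply connected, possibly non-Hausdorff 1-manifold, and $\FF$ is \textbf{$\R$-covered} if $\Lambda\cong\R$. Each leaf $\lambda$ separates $\wt M$, and it separates $\Lambda$ into a positive side $\Lambda^+(\lambda)$ and a negative side $\Lambda^-(\lambda)$. An \textbf{interval} is an embedded copy of $[0,1]$ in $\Lambda$.

\begin{defn}\label{def:resilient}
The leaf of $\FF$ covered by $\lambda$ is \textbf{resilient} if there are $g,h\in\pi_1(M)$ and an interval $J$ with endpoints $\lambda$ and $h\lambda$ such that $gJ\subset J$ and $\bigcap_{n\geq0}g^nJ=\{\lambda\}$.
\end{defn}

\subsection{Universal circles}

The circles $\partial_\infty\lambda$ form a circle bundle $E_\infty$ over $\Lambda$. Over a transversal, it is topologized as the unit tangent bundle of $\wt\FF$. A map of circles is \textbf{monotone} if it is continuous of degree one with connected fibers.

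\begin{defn}[\cite{CD,Cal}]
A \textbf{universal circle} is a circle $\Su$ with a $\pi_1(M)$-action and monotone maps $U_\lambda:\Su\to\partial_\infty\lambda$, $\lambda\in\Lambda$, such that
\begin{itemize}
\item[(1)] the map $\Su\times\Lambda\to E_\infty$, $(y,\lambda)\mapsto U_\lambda(y)$, is continuous and equivariant;
\item[(2)] if no interval contains both $\lambda$ and $\mu$, then $U_\mu$ is constant on the set where $U_\lambda$ is not locally constant.
\end{itemize}
The \textbf{sections} of $\Su$ are the maps $s_y:\lambda\mapsto U_\lambda(y)$. We call $\Su$ \textbf{minimal} if $y\mapsto s_y$ is injective. An \textbf{isomorphism} is an equivariant homeomorphism intertwining the structure maps $U_\lambda$.
\end{defn}

If $s_y=s_{y'}$ with $y\neq y'$, then one of the two arcs between $y$ and $y'$ is collapsed by every $U_\lambda$ \cite[Section 3.1]{BT}. Indeed, each $U_\lambda$ collapses exactly one of them, both alternatives are closed conditions on $\lambda$, and $\Lambda$ is connected.

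\subsection{Pseudo-Anosov flows}\label{subsec:flows}

Let $\phi$ be a pseudo-Anosov flow almost transverse to $\FF$. We also write $\phi$ for its transverse blowup and for the lift of this to $\wt M$. The flow space $\OO$ is the plane of lifted orbits, and $p:\wt M\to\OO$ is the projection. A \textbf{perfect fit} is a proper embedding of $[0,1]^2-\{(1,1)\}$ in $\OO$ taking horizontal and vertical segments into stable and unstable leaves respectively.

The \textbf{shadow} $p(\lambda)$ of a leaf is an open disk. Its frontier components, or \textbf{sides}, are lines in stable or unstable leaves \cite{Fen09}. The components of $\partial\OO-\overline{p(\lambda)}$ are the open arcs cut off by the sides.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{LMT}}]\label{thm:LMT}
There are maps $I_\lambda:\partial\OO\to\partial_\infty\lambda$ making $\partial\OO$ a universal circle. The map $I_\lambda$ collapses the arc cut off by each side of $p(\lambda)$. Each of its nondegenerate fibers is cut off by a finite chain of sides, each sharing an ideal endpoint with the next.
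\end{thm}

If $\phi$ has no perfect fits, distinct sides share no endpoint, so each chain is a single side \cite[Section 2.2]{LT}. We use two further facts. First, all orbits of $\pi_1(M)$ on $\partial\OO$ are dense, and $\partial\OO$ is a minimal universal circle, unless $\phi$ is a skew Anosov flow \cite[Section 7]{LMT}. A skew flow has perfect fits, and the two ends of its flow space form a finite invariant subset of $\partial\OO$. Second, the action on the oriented circle $\partial\OO$ determines the flow up to orbit equivalence \cite[Theorem 1.5]{BFM}.

\subsection{Leftmost sections}\label{subsec:leftmost}

We follow \cite{CD}; see also \cite[Section 3.2]{BT}. Fix a small $\epsilon_0>0$, the \textbf{marker width}. A \textbf{marker} is an embedding $m:[0,1]\times\R_{\geq0}\to\wt M$ such that each $m(\{t\}\times\R_{\geq0})$ is a geodesic ray in a leaf and each $m([0,1]\times\{u\})$ is a transversal of length at most $\epsilon_0$. The endpoints of the rays form an arc in $E_\infty$, the \textbf{end} of $m$. A continuous section is \textbf{admissible} if it crosses no marker end.

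For each $\xi\in\partial_\infty\lambda$ there is a \textbf{leftmost section} starting from $\xi$. Over an interval containing $\lambda$, it is leftmost above $\lambda$ and rightmost below $\lambda$ among the admissible sections through $\xi$. The leftmost sections are circularly ordered, and their completion is the universal circle $\Sl$. It is minimal, because every nondegenerate arc contains two different leftmost sections. Exchanging left and right gives $\Sr$.

\section{Flow sections}\label{sec:sections}

\begin{conv}
In Sections \ref{sec:sections}--\ref{sec:markers}, $\phi$ has no perfect fits, $\FF$ is any taut foliation almost transverse to $\phi$, and $\{\Su,U_\lambda\}$ is a universal circle for $\FF$.
\end{conv}

The \textbf{flow sections} are the sections $\sigma_x(\lambda)=I_\lambda(x)$, $x\in\partial\OO$. We say that $\xi\in\partial_\infty\lambda$ is \textbf{rigid above} if all flow sections through $\xi$ agree on $\Lambda^+(\lambda)$, and \textbf{rigid below} if they agree on $\Lambda^-(\lambda)$. The next lemma is our main use of the absence of perfect fits. The behavior of shadows behind it appears in \cite{Hua,Bro,LT}.

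\begin{lem}\label{lem:rigid}
Every $\xi\in\partial_\infty\lambda$ is rigid above or rigid below.
\end{lem}

\begin{proof}
We may assume that $V=I_\lambda^{-1}(\xi)$ is not a point. Then $V$ is cut off by a single side $e$ of $p(\lambda)$. Let $H$ be the component of $\OO-e$ disjoint from $p(\lambda)$. The connected set $p^{-1}(H)$ misses $\lambda$, so it lies on one side of $\lambda$. If $\mu$ is a leaf on the other side, then $p(\mu)$ misses $H$, and $\overline{p(\mu)}$ misses the interior of $V$. By Theorem \ref{thm:LMT}, $I_\mu$ is constant on $V$.
\end{proof}

Let $s$ be a continuous section of $E_\infty$. We say that $s$ is \textbf{straight} over $X\subset\Lambda$ if it agrees on $X$ with a single flow section. Let $K(s)$ be the set of leaves having no neighborhood over which $s$ is straight. Lemma \ref{lem:rigid} gives a gluing rule.
\begin{itemize}
\item[$(*)$] If $\lambda\in X^\pm\subset\Lambda^\pm(\lambda)\cup\{\lambda\}$ and $s$ is straight over $X^-$ and over $X^+$, then $s$ is straight over $X^-\cup X^+$.
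\end{itemize}
Indeed, the flow section that works over $X^-$ works over the union if $s(\lambda)$ is rigid above, and the one that works over $X^+$ does if $s(\lambda)$ is rigid below.

\begin{lem}\label{lem:gluing}
Let $J$ be an interval.
\begin{itemize}
\item[(1)] The section $s$ is straight over $J$ if and only if $K(s)$ misses the interior of $J$.
\item[(2)] The set $K(s)$ has no isolated points.
\item[(3)] If $K(s)$ is empty, then $s$ is a flow section.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose that $K(s)$ misses the interior of $J$. Subdividing and using $(*)$, we see that $s$ is straight over every interval in the interior of $J$. Agreement with $\sigma_x$ on a given set is a closed condition on $x$ in the compact space $\partial\OO$. So $s$ is straight over the interior of $J$, and over $J$ by continuity. The converse is clear.

(2) If $\lambda\in K(s)$ were isolated, $s$ would be straight over an interval on each side of $\lambda$ by (1), and over their union by $(*)$.

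(3) By compactness of $\partial\OO$ it suffices to treat a finite set of leaves. Such a set lies in a finite union of intervals, each meeting the union of the previous ones. So suppose that $s$ is straight over a path connected set $C$, and that $J=[\lambda,\mu]$ meets $C$. The set $C\cap J$ is connected because leaves separate $\Lambda$. Let $\beta$ be its supremum in $J$. By continuity $s$ is straight over $C\cup\{\beta\}$. If $\beta\neq\mu$, then $C$ misses $\Lambda^+(\beta)$, since a path entering $\Lambda^+(\beta)$ contains leaves of $J$ just above $\beta$. By (1) and $(*)$, $s$ is straight over $C\cup[\beta,\mu]$. The same argument at the infimum shows that $s$ is straight over $C\cup J$.
\end{proof}

\begin{prop}\label{prop:map}
If $K(s)$ is empty for every section $s$ of $\Su$, then there is a unique equivariant monotone map $T:\Su\to\partial\OO$ with $I_\lambda\circ T=U_\lambda$ for all $\lambda$. It is a homeomorphism if $\Su$ is minimal.
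\end{prop}

\begin{proof}
By Lemma \ref{lem:gluing}(3) and the minimality of $\partial\OO$, for each $y\in\Su$ there is a unique point $T(y)$ with $\sigma_{T(y)}=s_y$. The map $T$ is equivariant. Its graph is closed, so it is continuous. If $T(y)=T(y')$, then $s_y=s_{y'}$, so $T$ is constant on an arc from $y$ to $y'$. Thus its fibers are connected. It has degree one because $I_\lambda\circ T=U_\lambda$, and it is injective if $\Su$ is minimal.
\end{proof}

When $s$ is not straight, it leaves some flow section at a point where no flow section can follow it.

\begin{lem}\label{lem:departure}
Suppose that $s$ is not straight over an interval $J$. After possibly exchanging above and below, there are an interval $[\lambda_0,\lambda_1]\subset J$ and $x\in\partial\OO$ such that $s(\lambda_0)=\sigma_x(\lambda_0)$ is rigid above and $s(\lambda)\neq\sigma_x(\lambda)$ for all $\lambda\in(\lambda_0,\lambda_1]$. Moreover, $K(s)\cap(\lambda_0,\lambda_1)$ accumulates on $\lambda_0$.
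\end{lem}

\begin{proof}
By Lemma \ref{lem:gluing} the interior of $J$ contains three leaves of $K(s)$. Let $\nu$ be the middle one. By symmetry assume that $s(\nu)$ is rigid above, and choose $\sigma_x$ through $s(\nu)$. There is $\lambda_1>\nu$ in $J$ with $s(\lambda_1)\neq\sigma_x(\lambda_1)$. Let $\lambda_0$ be the last leaf of $[\nu,\lambda_1]$ at which the two sections agree.

Suppose that $\lambda_0>\nu$ and $s(\lambda_0)$ is rigid below. Then all flow sections through $s(\lambda_0)$ pass through $s(\nu)$, so they agree on $\Lambda^+(\nu)\supset\Lambda^+(\lambda_0)$. By Lemma \ref{lem:rigid}, $s(\lambda_0)$ is therefore rigid above in all cases. It follows that $s$ is not straight over $[\lambda_0,\lambda]$ for any $\lambda\in(\lambda_0,\lambda_1]$, and Lemma \ref{lem:gluing}(1) gives the last statement.
\end{proof}

\section{Finding a resilient leaf}\label{sec:resilient}

For a section $s$ and a point $q$ in a leaf $\lambda$, let $v_s(q)$ be the unit vector tangent to $\lambda$ at $q$ that points towards $s(\lambda)$. The map $(y,q)\mapsto v_{s_y}(q)$ is continuous and equivariant, and both $\Su$ and $M$ are compact. Hence the vector fields $v_s$, as $s$ ranges over the sections of $\Su$ and of $\partial\OO$, are \emph{uniformly equicontinuous} on $\wt M$.

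If three sections take distinct values at $\lambda$, their \textbf{center} at $\lambda$ is the point of $\lambda$ at which their vectors make mutual angles $2\pi/3$. The center is a continuous map to $\wt M$ from the open subset of $\Lambda$ where the three sections are distinct.

By equicontinuity there is $\eta>0$ with the following property: if $q$ is a center of three sections, each from $\Su$ or $\partial\OO$, then their vectors make mutual angles at least $\pi/2$ along the orbit segment $\phi_{[-\eta,\eta]}(q)$. For any $q\in\wt M$, let $\tau(q)\subset\Lambda$ be the interval of leaves met by this segment. In the hyperbolic plane, a point that sees three ideal points at mutual angles at least $\pi/2$ is uniformly close to their center. So there is $D>0$ such that:
\begin{itemize}
\item[$(**)$] If $q$ is a center of three such sections, then they are distinct over $\tau(q)$, and all their centers over $\tau(q)$ lie within distance $D$ of $q$.
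\end{itemize}

\begin{lem}\label{lem:expansion}
If a section $s$ of $\Su$ is not straight over an interval $J$, then there is a point $q$ in a leaf of $K(s)$ with $\tau(q)\subset J$.
\end{lem}

\begin{proof}
Take $\lambda_0,\lambda_1$ and $x$ from Lemma \ref{lem:departure}. Choose $z\in\partial\OO$ with $\sigma_z(\lambda_0)\neq s(\lambda_0)$. After lowering $\lambda_1$, the sections $s,\sigma_x,\sigma_z$ are distinct over $(\lambda_0,\lambda_1]$. Let $c(\lambda)$ denote their center at $\lambda$.

We claim that $c(\lambda)$ leaves every compact set as $\lambda$ decreases to $\lambda_0$ in $J$. Otherwise there are $\mu_k$ decreasing to $\lambda_0$ such that $c(\mu_k)$ converges to a point of some leaf $\mu$. Then $\mu_k$ also converges to $\mu$ in $\Lambda$, and the three sections are distinct at $\mu$ by continuity of the angles. Choose $x'$ so that $\sigma_{x'}(\mu)$ lies in the open arc between $\sigma_x(\mu)$ and $s(\mu)$ that avoids $\sigma_z(\mu)$. The same relation holds at $\mu_k$ for large $k$. In $E_\infty|_J$ these arcs shrink to $s(\lambda_0)$, so $\sigma_{x'}$ passes through $s(\lambda_0)$. But $\sigma_{x'}(\mu_k)\neq\sigma_x(\mu_k)$, while $s(\lambda_0)$ is rigid above. This contradiction proves the claim.

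By the claim and Lemma \ref{lem:departure}, there is $\lambda\in K(s)\cap(\lambda_0,\lambda_1)$ such that $q=c(\lambda)$ is at distance more than $D$ from $c(\lambda_1)$. Put $P=\tau(q)\cap(\lambda_0,\lambda_1]$. By $(**)$, $P$ does not contain $\lambda_1$, so $P$ is open in $\tau(q)$. By $(**)$ and the claim, $P$ stays away from $\lambda_0$ in $J$.

It remains to check that $\tau(q)$ does not branch away from $J$. Suppose that $\mu_k\in P$ converges to $\mu\in\tau(q)$. A subsequence converges in $J$ to some $\mu'\in(\lambda_0,\lambda_1]$. The center is defined and continuous at both $\mu$ and $\mu'$. Since $\wt M$ is Hausdorff, $c(\mu)=c(\mu')$, and so $\mu=\mu'\in P$. Thus $P$ is nonempty, open and closed in $\tau(q)$, and $\tau(q)=P\subset J$.
\end{proof}

The passage from expansion to a resilient leaf is a ping-pong argument of the kind used in \cite{GLW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
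Call an interval \textbf{bent} if some section of $\Su$ is not straight over it. Translates of bent intervals are bent. By Proposition \ref{prop:map} it suffices to assume that a bent interval exists and to find a resilient leaf.

For $q_0\in\wt M$, consider the interval of leaves met by $\phi_{[-\eta/2,\eta/2]}(q_0)$. For all $q$ near $q_0$, this interval lies in $\tau(q)$ and contains the leaf of $q$ in its interior. Since $M$ is compact, there are finitely many intervals $J_1,\dots,J_m$ such that every $\tau(q)$ contains a translate of some $J_i$ having the leaf of $q$ in its interior. By Lemma \ref{lem:expansion}, every bent interval contains a translate of a bent $J_i$.

For bent $J_i$ and $J_j$, write $i\to j$ if $J_i$ contains a translate of $J_j$. This is a preorder on a nonempty finite set, so there is an $i$ such that $i\to j$ implies $j\to i$. Put $J=J_i$. By Lemma \ref{lem:gluing}(1) and (2), $J$ contains two disjoint bent intervals. By the choice of $i$, each of them contains a translate of $J$. We obtain $g,h\in\pi_1(M)$ such that $gJ$ and $hJ$ are disjoint subintervals of $J$, with $gJ$ below $hJ$.

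Let $\lambda\in gJ$ be the highest fixed point of the increasing map $g:J\to J$. The iterates of $g$ contract the part of $J$ above $\lambda$ to $\lambda$, and this part contains $h\lambda$. So $\lambda$ covers a resilient leaf.
\end{proof}

\section{Markers and leftmost sections}\label{sec:markers}

\begin{prop}\label{prop:detect}
Suppose that $K(s)\neq\varnothing$ for some section $s$ of $\Su$. Then one of $\Sl$ and $\Sr$ fails to be isomorphic to $\partial\OO$ for all sufficiently small marker widths.
\end{prop}

\begin{proof}
We first show that $s$ is admissible when $\epsilon_0$ is small. Let $r$ and $r'$ be two rays of a marker, and suppose that $s$ passes through the endpoint of $r$. Then $v_s$ is the tangent vector of $r$ along $r$. The two rays stay within $\epsilon_0$ of each other, and leafwise geodesic segments of bounded length depend continuously on their endpoints. So their tangent vectors at corresponding points are close, uniformly as $\epsilon_0\to0$. By equicontinuity, for small $\epsilon_0$ the field $v_s$ makes an acute angle with $r'$ all along $r'$. If $s$ missed the endpoint of $r'$, this angle would tend to $\pi$. Thus $s$ contains every marker end that it meets.

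Now take $\lambda_0$ and $x$ from Lemma \ref{lem:departure}. Just above $\lambda_0$, the section $s$ lies strictly on one side of $\sigma_x$, say the left. The leftmost section starting from $s(\lambda_0)$ lies weakly to the left of $s$ there, so it differs from $\sigma_x$. Since $s(\lambda_0)$ is rigid above, it is not a flow section. Isomorphic universal circles have the same sections, so $\Sl$ is not isomorphic to $\partial\OO$. Exchanging left and right, or above and below, exchanges the roles of $\Sl$ and $\Sr$. Which case occurs does not depend on $\epsilon_0$.
\end{proof}

\section{Building the counterexample}\label{sec:example}

The construction combines Thurston's affine Dehn twists \cite{Thu} with surgeries of the type introduced by Fried \cite{Fri} and Goodman \cite{Goo}.

\subsection{The surface}

Take two oriented circles $a$ and $b$ crossing at five points labeled by $\Z/5$. The curve $a$ visits them in the order $0,1,2,3,4$, and $b$ in the order $0,2,4,1,3$. We require $b$ to cross $a$ from left to right at $0$ and $1$, and from right to left at $2,3,4$. This determines an oriented thickening of $a\cup b$. Write $a_i$ and $b_i$ for the edges starting at $i$. Turning left at every crossing traces the path
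\[
a_4\,\bar b_3\,a_3\,b_4\,a_1\,b_2\,\bar a_3\,\bar b_1\,\bar a_0\,b_0\,\bar a_1\,b_1\,\bar a_2\,\bar b_0\,\bar a_4\,\bar b_2\,a_2\,b_3\,a_0\,\bar b_4,
\]
where bars denote reversal. So the thickening has one boundary component, and capping it off gives a closed surface $\Sigma$ of genus three.

Dual to $a\cup b$ is a tiling of $\Sigma$ by five unit squares $Q_0,\dots,Q_4$, with a single vertex of cone angle $10\pi$. Each of $a$ and $b$ is the core of a cylinder of width $1$ and length $5$ made of all five squares. The universal cover $\wt\Sigma$ is a $\mathrm{CAT}(0)$ square complex. We orient its circle at infinity $\partial\wt\Sigma$ counterclockwise and write arcs accordingly.

A \textbf{strip} is a lift $Z\subset\wt\Sigma$ of one of the two closed cylinders. It has an initial endpoint $Z^-$ and a terminal endpoint $Z^+$, and the arc on its right is $(Z^-,Z^+)$. Different strips have no common endpoint: being periodic, they would bound a flat band, which the cone points forbid. We use coordinates $(x,y)\in\R\times[0,1]$ on a strip, where $x$ increases in the forward direction and $y$ is the distance from the left boundary. The formula
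\begin{equation}\label{eq:twist}
(x,y)\mapsto(x+10y,\,y)
\end{equation}
defines the square of a Dehn twist on each cylinder, and hence affine homeomorphisms $T_a$ and $T_b$ of $\Sigma$.

\subsection{The manifold and the foliation}

Let $N=(\wt\Sigma\times\partial\wt\Sigma)/\pi_1(\Sigma)$. This circle bundle has a foliation $\FF_0$ by the images of the planes $\wt\Sigma\times\{\xi\}$, and a transverse flow running counterclockwise around the fibers. The sets $Z\times\{Z^-\}$ project to two compact annuli, embedded in two different annular leaves. We call them the \textbf{$a$-wall} and the \textbf{$b$-wall}.

Cut $N$ along the interiors of the walls, and glue the lower side of each wall to its upper side by \eqref{eq:twist}. Call the resulting closed manifold $M$. The gluing maps are compactly supported homeomorphisms of leaves. So $\FF_0$ descends to a foliation $\FF$ of $M$, and the flow along the fibers descends to a flow $\phi$ transverse to $\FF$. The fiber over the vertex meets the walls only in their boundaries, so it remains a closed orbit, which we call $\omega$.

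\begin{lem}\label{lem:pA}
The flow $\phi$ is a transitive pseudo-Anosov flow. Its only singular orbit is $\omega$, which has six prongs.
\end{lem}

\begin{proof}
Let $\Sigma^\circ$ be the complement of the vertex. A fiber over the interior of a square meets each wall once. A fiber over the interior of an edge meets one wall once and the boundary of the other twice. So each fiber over $\Sigma^\circ$ contains a unique open arc that misses the walls and runs from the $b$-wall to the $a$-wall. The union of these arcs is open, so a partition of unity gives a continuous section over $\Sigma^\circ$ inside it. This is a cross section for $\phi$ on $M-\omega$, with first return map $f=T_bT_a$.

In oriented coordinates with $a$ horizontal,
\[
DT_a=\begin{pmatrix}1&-10\\0&1\end{pmatrix},\qquad
DT_b=\begin{pmatrix}1&0\\10&1\end{pmatrix},\qquad
Df=\begin{pmatrix}1&-10\\10&-99\end{pmatrix}.
\]
The last matrix has trace $-98$, so $f$ is an affine pseudo-Anosov map. An eigenvector $(1,m)$ has eigenvalue $1-10m<0$. Hence it has positive slope, and its image under $DT_a$ has negative slope. The stable and unstable directions of $\phi$ therefore have positive slope on the way from the $b$-wall to the $a$-wall, and negative slope on the way from the $a$-wall to the $b$-wall.

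Call a corner of a square \textbf{front} if it lies ahead along both $a$ and $b$. The opposite corner is \textbf{back}, and the other two are \textbf{lateral}. For a square $P$ of $\wt\Sigma$, the endpoints of the two strips through $P$ cut $\partial\wt\Sigma$ into four arcs, one for each corner. The back arc joins the two initial endpoints. If $a$ points east and $b$ points north, it runs from the $a$-wall to the $b$-wall. If $a$ points east and $b$ points south, it runs from the $b$-wall to the $a$-wall. In both cases the slopes found above give the following rule.
\begin{itemize}
\item[(R)] In $P\times\{\xi\}$, stable rays issue from the lateral corners if $\xi$ is in the back arc, and from the front and back corners otherwise. The same holds for unstable rays.
\end{itemize}

Let $P_j$, $j\in\Z/20$, be the squares around a vertex $o$ of $\wt\Sigma$, in cyclic order. Let $S_j$ be the strip containing $P_{j-1}$ and $P_j$, and let $H_j$ be the open arc that it cuts off on the side away from $o$. As $\wt\Sigma$ is $\mathrm{CAT}(0)$, only consecutive strips $S_j$ cross, and so only consecutive arcs $H_j$ overlap. The vertex $o$ is the front corner of exactly five of the $P_j$. Number them so that $P_0$ is one of these, and take $\xi\in H_0\cap H_1$, which is the back arc of $P_0$. We count the stable rays issuing from $(o,\xi)$ in $\wt\Sigma\times\{\xi\}$, using (R).

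There is none in $P_0$. The strip $S_1$ is oriented from $P_0$ to $P_1$, so the back corner of $P_1$ is one of the two ends of the edge $P_0\cap P_1$. Since $\xi\in H_1-H_2$, it lies in the arc of $P_1$ belonging to the end other than $o$. Thus either $o$ is the back corner and $\xi$ is not in the back arc, or $o$ is lateral and $\xi$ is in the back arc. In both cases $P_1$ contains a ray, and $o$ is not its front corner. The same is true of $P_{-1}$. For every other $j$, the point $\xi$ lies in the arc of $P_j$ belonging to $o$, so $P_j$ contains a ray exactly when $o$ is its front corner. The total is $2+4=6$.

A small disk about $(o,\xi)$ in $\wt\Sigma\times\{\xi\}$ is a local cross section at $\omega$. Its return map is a composition of shears, each supported in one $S_j$, so it commutes with dilations about $o$. It preserves the stable and unstable foliations of the disk, which are transverse, linear in each square, and have six prongs at $o$. It follows that $\phi$ is obtained from the suspension flow of $f$ by blowing up the singular orbit and blowing it down to a six-pronged orbit. This is Fried's surgery \cite{Fri}, and the result is a transitive pseudo-Anosov flow (see also \cite{AT}).
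\end{proof}

The next argument is standard for surgeries whose core orbits are singular.

\begin{lem}\label{lem:npf}
The flow $\phi$ has no perfect fits, $M$ is hyperbolic, and $\FF$ is taut.
\end{lem}

\begin{proof}
Suppose that $\OO$ contains a perfect fit $R\cong[0,1]^2-\{(1,1)\}$. After shrinking $R$ towards its missing corner, it contains no singular point. It then lifts to the flow space of $M-\omega$, which is the universal cover of $\Sigma^\circ$. There it is a Euclidean rectangle with one corner removed, and its side lengths are finite because two of its sides are compact. Its projection to the complete surface $\Sigma$ extends over the missing corner. If the corner maps to $\Sigma^\circ$, a noncompact side of $R$ converges to a regular point of $\OO$. If it maps to the vertex, this side runs along a prong into a singular point of $\OO$. Both cases contradict properness.

By \cite{Fen12}, a closed manifold carrying a singular pseudo-Anosov flow without perfect fits has Gromov hyperbolic fundamental group. As $\wt M\cong\R^3$, geometrization shows that $M$ is hyperbolic. Finally, a foliation transverse to a transitive flow is taut.
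\end{proof}

\subsection{Branching}

We now use the fact that $a$ and $b$ have crossings of both signs.

\begin{lem}\label{lem:branching}
Some closed orbit of $\phi$ is freely homotopic into a leaf of $\FF$. Consequently $\FF$ is not $\R$-covered.
\end{lem}

\begin{proof}
Follow $a$ from $Q_0$ to $Q_2$, and then follow $b$ from $Q_2$ back to $Q_0$. Both changes of curve are left turns. Lifting this loop gives strips $Z_j$, $j\in\Z$, covering $a$ for even $j$ and $b$ for odd $j$, with $Z_{j+1}$ crossing $Z_j$ from right to left. Let $w\in\pi_1(\Sigma)$ be the corresponding deck transformation, so that $wZ_j=Z_{j+2}$.

Let $c_j$ be the corner of the square $Z_j\cap Z_{j+1}$ that lies on the left boundary of both strips. Let $\rho_j$ be the segment of the left boundary of $Z_j$ from $c_{j-1}$ to $c_j$. Its length $d_j$ is $1$ for even $j$ and $3$ for odd $j$. Put the origin of $Z_j$ at $c_{j-1}$. Then the point $(d_j+u,y)$ of $Z_j$, for $u\in[0,1]$, is the point $(-y,u)$ of $Z_{j+1}$.

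Set $y_j=1/6$ for even $j$ and $y_j=1/3$ for odd $j$, so that
\[
-y_{j-1}+10y_j=d_j+y_{j+1}.
\]
The orbit that enters the wall of $Z_j$ at $(-y_{j-1},y_j)$ therefore leaves it at $(d_j+y_{j+1},y_j)$, and next enters the wall of $Z_{j+1}$ at $(-y_j,y_{j+1})$. This is a closed orbit $\gamma$.

For $t\in[0,1]$ define a loop $\gamma_t$ in $M$ as follows. It enters the wall of $Z_j$ at $(-ty_{j-1},ty_j)$ and emerges at $(td_j+ty_{j+1},ty_j)$. It then slides forward along the upper side of the wall to $(d_j+ty_{j+1},ty_j)$, and climbs the fiber from $Z_j^-$ to $Z_{j+1}^-$. This is a free homotopy from $\gamma=\gamma_1$ to the loop $\gamma_0$ made of the segments $\rho_j\times\{Z_j^-\}$ and $\{c_j\}\times[Z_j^-,Z_{j+1}^-]$.

The path $\rho=\bigcup_j\rho_j$ has angle $\pi$ or $3\pi/2$ on its right at each vertex, and a larger angle on its left. So it is a geodesic axis of $w$, running from $w^-$ to $w^+$. It leaves the left boundary of $Z_j$ at both ends of $\rho_j$ and does not return, so $Z_j$ lies on its right. Thus $w^-,Z_j^-,Z_{j+1}^-,Z_j^+,w^+$ occur in counterclockwise order.

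We push $\gamma_0$ down the fibers to the leaf at height $w^-$, through the set
\[
\bigcup_j\,\rho_j\times[w^-,Z_j^-].
\]
We claim that this set misses the interiors of the walls. A strip $Z$ whose interior meets $\rho_j$ crosses both $Z_j$ and $\rho$. If it crosses from left to right, then $Z^-\in(w^+,w^-)$. If it crosses from right to left, then $Z^-\in(Z_j^-,Z_j^+)$. In neither case is $Z^-$ in $[w^-,Z_j^-]$, which proves the claim. So the homotopy survives in $M$, and $\gamma$ is freely homotopic into a leaf.

It follows that the deck transformation $g$ translating a lift $\wt\gamma$ fixes a leaf of $\wt\FF$. Fenley \cite{Fen05} proved that if a pseudo-Anosov flow is transverse to an $\R$-covered foliation and is not an $\R$-covered Anosov flow, then every lifted orbit meets every lifted leaf. Since $\phi$ is singular, if $\FF$ were $\R$-covered then $\wt\gamma$ would meet every leaf exactly once, and $g$ would fix no leaf.
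\end{proof}

\subsection{The second flow}

The following lemma is an instance of horizontal surgery in the sense of \cite{Goo,FH,Tsa}. We include the cone argument, since the choice of sign matters.

\begin{lem}\label{lem:anosov}
The foliation $\FF$ is transverse to an Anosov flow.
\end{lem}

\begin{proof}
First, changing a gluing map by a compactly supported isotopy of its leaf does not change $(M,\FF)$ up to homeomorphism. Indeed, the two gluing maps differ by a product of homeomorphisms supported in small disks. By the Alexander isotopy, each of these extends to a leaf-preserving homeomorphism of a half flow box on the upper side. So we may replace \eqref{eq:twist} by any twist in the same isotopy class.

Give $\Sigma$ a hyperbolic metric. Identify $N$ with its unit tangent bundle by sending $(z,\xi)$ to the vector at $z$ pointing away from $\xi$. The geodesic and horocyclic vector fields $X,X^s,X^u$ satisfy
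\[
[X,X^s]=X^s,\qquad[X,X^u]=-X^u,\qquad[X^s,X^u]=2X,
\]
and $\FF_0$ is tangent to $X$ and $X^u$. The leaf containing each wall is a hyperbolic annulus whose core geodesic is a closed orbit of $X$. In Fermi coordinates about the core, we use a smooth twist $(x,y)\mapsto(x+\theta(y),y)$, with $\theta$ monotone, supported in a thin neighborhood of the core. Translations in $x$ preserve the frame $(X,X^u)$. In this frame the derivative of the twist is therefore a shear along $\partial_x$, and $\partial_x$ is as close to $X$ as we like. Both twists have the same handedness, so all these shears turn lines in the same sense.

Let $Y=X+\varepsilon X^s+\delta X^u$, with $\varepsilon=\pm1$ and $\delta=\pm1/8$. Choose $\varepsilon$ so that $Y$ is positively transverse to $\FF_0$. Gluing along flow collars of $Y$ gives $M$ a smooth structure in which $Y$ descends to a smooth flow $\psi$ transverse to $\FF$. In the frame $(X,X^u)$ of $TN/\R Y$, the linearized flow of $Y$ is $e^{tA}$, where
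\[
A=-\mathrm{ad}_Y=\begin{pmatrix}-1&-2\varepsilon\\-2\delta&1\end{pmatrix}.
\]
The eigenvalues are $\pm\kappa$, with $\kappa=\sqrt{1+4\varepsilon\delta}>0$. Since $\det(X,AX)=-2\delta$, we can choose the sign of $\delta$ so that $e^{tA}$ turns the line of $X$ in the sense opposite to the shears.

Take linear coordinates $u=(u_1,u_2)$ in which $e^{tA}=\mathrm{diag}(e^{\kappa t},e^{-\kappa t})$ and $X=(1,1)$. The flow turns $X$ clockwise, so the shears turn lines counterclockwise. They have the form
\[
u\mapsto u+c\,(mu_1-u_2)\,(1,m),\qquad c\geq0,\quad r^{-1}\leq m\leq r,
\]
where $r>1$ tends to $1$ as the twists become thinner. The time between successive twists along an orbit is at least some $t_0>0$ that is independent of this thinning. Arrange that $r^2<e^{2\kappa t_0}$.

Each shear maps the cone $|u_2|\leq r^{-1}|u_1|$ into the cone $|u_2|\leq r|u_1|$ without decreasing $|u_1|$. Before the next twist, the flow maps the second cone strictly inside the first. So $|u_1|$ grows at least like $e^{\kappa t}$ on a strictly invariant cone field. Likewise, each inverse shear maps the cone $|u_1|\leq r^{-1}|u_2|$ into the cone $|u_1|\leq r|u_2|$ without decreasing $|u_2|$, and the backward flow brings it back. By the cone criterion, $\psi$ is Anosov.
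\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Lemmas \ref{lem:pA}--\ref{lem:anosov} give (1), (2) and (3). The flows $\phi$ and $\psi$ are not orbit equivalent, because only $\phi$ has a singular orbit. This disproves the conjecture.

The proof of Corollary \ref{cor:unique} used only the existence of an equivariant monotone map $\partial\OO_\psi\to\partial\OO$, so there is no such map here. By Proposition \ref{prop:map}, some section $s$ of the universal circle $\partial\OO_\psi$ has $K(s)\neq\varnothing$. By Proposition \ref{prop:detect}, one of $\Sl$ and $\Sr$ is not isomorphic to $\partial\OO$ for all small marker widths. Reversing the orientation of $M$ exchanges the two, so we may assume that it is $\Sl$. This proves (4).
\end{proof}

\end{document}
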